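# A short switching proof of the Ráth–Szakács theorem on dense configuration models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ráth and Szakács proved, under two uniform integrability hypotheses, that every dense limit of configuration models with finite edge density is a rank-one Poisson multigraphon. We give a short proof that needs neither hypothesis. Switching two edges gives an exact identity, which passes to the limit and there becomes the recursion $(r+1)p_{r+1}=\lambda p_r$ of the Poisson law. We also give a direct proof of their second theorem, which identifies the limit of the dense preferential attachment graph.

## 1. Definitions and results

### Multigraphs and their limits

For $k\in\mathbb N\cup\{\infty\}$, let $\mathcal A_k$ be the set of symmetric $k\times k$ matrices with entries in $\mathbb N_0$ and even diagonal. We view them as multigraphs: $B_{ij}$ is the number of edges between $i\ne j$, and $B_{ii}$ is twice the number of loops at $i$. Write $d_i(B)=\sum_jB_{ij}$, and write $B^{[k]}$ for the restriction of $B$ to $[k]=\{1,\dots,k\}$. We write $B+ij$ and $B-ij$ for $B$ with one edge $ij$ added or deleted. When $i=j$, this changes $B_{ii}$ by $2$.

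The *configuration model* with degrees $d_1,\dots,d_n$ places $d_i$ stubs at vertex $i$ and joins the stubs by a uniformly random perfect matching. A random element of $\mathcal A_n$ is *edge stationary* if, given its degree sequence, it is distributed as the configuration model.

A *multigraphon* [9] is a Borel function $W:[0,1]^2\times\mathbb N_0\to[0,1]$ with
$$W(x,y,r)=W(y,x,r),\qquad \sum_rW(x,y,r)=1,\qquad W(x,x,2r+1)=0.$$
The *$W$-random multigraph* $X\in\mathcal A_\infty$ is defined as follows. Take independent uniform variables $U_1,U_2,\dots$ on $[0,1]$. Given these, let the $X_{ij}$, $i\le j$, be independent with laws $W(U_i,U_j,\cdot)$. Put
$$D(x)=\int_0^1\sum_r r\,W(x,y,r)\,dy,\qquad \rho(W)=\int_0^1D(x)\,dx=\mathbb E X_{12}.$$
Let $F_W$ be the distribution function of $D(U_1)$. For a distribution function $F$, put $F^{-1}(u)=\min\{z:F(z)\ge u\}$ for $0<u<1$. The values at $0$ and $1$ are irrelevant.

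For $A\in\mathcal A_k$ and $B\in\mathcal A_n$, let $t(A,B)$ be the proportion of maps $\varphi:[k]\to[n]$ with $(B_{\varphi(i)\varphi(j)})_{i,j\le k}=A$. Put $t(A,W)=\mathbb P(X^{[k]}=A)$. For random $G_n\in\mathcal A_n$, we write $G_n\xrightarrow{p}W$ if $t(A,G_n)\to t(A,W)$ in probability for every finite $A$. We write $W\cong W'$ if $t(A,W)=t(A,W')$ for every finite $A$.

Let $p(r,\lambda)=e^{-\lambda}\lambda^r/r!$. For Borel $\alpha:[0,1]\to[0,\infty)$, the *rank-one Poisson multigraphon* $W_\alpha$ is given by
$$W_\alpha(x,y,r)=p\big(r,\alpha(x)\alpha(y)\big)\quad(x\neq y),\qquad W_\alpha(x,x,2r)=p\big(r,\alpha(x)^2/2\big).$$

### The theorems

**Theorem 1.** *Let $G_n\in\mathcal A_n$ be edge stationary. Suppose that $G_n\xrightarrow{p}W$ and $\rho=\rho(W)<\infty$. Then*
$$W\cong W_\alpha,\qquad\text{where }\ \alpha=F_W^{-1}/\sqrt\rho .$$
*If $\rho=0$, this holds with $\alpha=0$.*

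Theorem 1 of Ráth and Szakács [12] has this conclusion under the additional hypotheses
$$
\begin{aligned}
&\lim_{M\to\infty}\ \sup_n\ \binom n2^{-1}\sum_{i<j}\mathbb E\big[(G_n)_{ij};\,(G_n)_{ij}\ge M\big]=0,\\
&\lim_{M\to\infty}\ \sup_n\ \frac1n\sum_{i}\mathbb E\big[(G_n)_{ii};\,(G_n)_{ii}\ge M\big]=0.
\end{aligned}\tag{UI}
$$

Their second theorem concerns the preferential attachment graph $\mathrm{PAG}_\kappa(n,m)$. Write $x^{\overline d}=x(x+1)\cdots(x+d-1)$. This random multigraph gives each $B\in\mathcal A_n$ with $m$ edges the probability
$$
\frac{\prod_i\kappa^{\overline{d_i(B)}}}{(n\kappa)^{\overline{2m}}}\,N(B),
\qquad\text{where }\ 
N(B)=\frac{m!\;2^{\sum_{i<j}B_{ij}}}{\prod_{i<j}B_{ij}!\,\prod_i(B_{ii}/2)!}.\tag{1}
$$

**Theorem 2** ([12, Theorem 2]). *Fix $\kappa,\rho\in(0,\infty)$. Let $G_n$ have the law (1), where $m=m(n)$ satisfies $2m/n^2\to\rho$. Then $G_n\xrightarrow{p}W_\alpha$ with $\alpha=F^{-1}/\sqrt\rho$, where $F$ is the Gamma distribution function with shape $\kappa$ and rate $\kappa/\rho$.*

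### Previous work

The proof of Theorem 1 under (UI) in [12] has four parts.

1. The rescaled degrees converge to those of $W$. This uses the method of moments, truncation and an auxiliary resampled array.
2. The edge density converges to $\rho(W)$. This uses a second truncation and a variance computation.
3. The law of $G_n^{[k]}$ given the degrees is written as a ratio of factorials and estimated uniformly.
4. The conditioning is removed, and a second moment argument gives convergence in probability.

Later treatments also start from the degree sequence. Röllin and Zhang [13, Theorem 3.1] prove convergence of configuration models to possibly random multigraphons, under assumptions on the random degrees. Borgs, Chayes, Dhara and Sen [3, Theorem 1.2] characterize sampling convergence of configuration models with $\max_i d_i=o(m)$ and $m/\log n\to\infty$. They use point processes and Lévy processes, and note that their result recovers the dense limit. Both papers have wider aims than Theorem 1.

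Theorem 2 extends a result of Borgs, Chayes, Lovász, Sós and Vesztergombi [4]. For $\kappa=1$, Backhausz and Kunszenti-Kovács [2] give a quantitative coupling with the $W$-random graph.

### What is new

Our proof of Theorem 1 uses none of the four parts above. It contains no enumeration, truncation or Poisson approximation, and it never examines the asymptotics of the degrees of $G_n$. Its tools are one bijection, the uniqueness theorem for measures, and the strong law of large numbers.

It also removes (UI). Section 4 shows that this strictly enlarges the scope of the theorem: without (UI), the conclusions of parts 1 and 2 can be false. To my knowledge, both the proof and the removal of (UI) are new.

The ingredients are classical.

- Switchings are a standard tool for graphs with given degrees [14]. They are combined with the Chen–Stein method for finite configuration models in [1].
- The recursion (3) below is the characterization of the Poisson law that underlies that method [5].
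- The link between graph limits and infinite exchangeable arrays comes from [7].
- The closest relative in spirit is Lauritzen's theorem [10] on infinite exchangeable binary matrices whose probabilities depend only on row and column sums.

For Theorem 2 I claim no new idea. The proof below combines the known Dirichlet representation of the model (see Janson [8]) with the second moment argument of Lovász and Szegedy [11]. It is included so that both theorems of [12] are proved here in full.

## 2. Proof of Theorem 1

We begin with two elementary observations.

First, call a random $G_n\in\mathcal A_n$ *exchangeable* if its law is invariant under relabelling the vertices. A uniformly random map $[k]\to[n]$ is injective with probability tending to $1$. Hence, for exchangeable $G_n$ and fixed $A\in\mathcal A_k$,
$$\mathbb E\,t(A,G_n)=\mathbb P(G_n^{[k]}=A)+o(1).\tag{2}$$

Second, for $z\in[0,\infty)^k$, let $\Pi_z$ be the law of the multigraph on $[k]$ with $\mathrm{Poisson}(z_iz_j)$ edges between each $i<j$ and $\mathrm{Poisson}(z_i^2/2)$ loops at each $i$, all independent. By definition,
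$$t(A,W_\alpha)=\mathbb E\,\Pi_{(\alpha(U_1),\dots,\alpha(U_k))}(A).$$
The law $\Pi_z$ is the only probability distribution $q$ on $\mathcal A_k$ such that
$$(A+ij)_{ij}\;q(A+ij)=z_iz_j\;q(A)\qquad\text{for all }A\in\mathcal A_k,\ i,j\in[k].\tag{3}$$
Indeed, $\Pi_z$ satisfies (3) because $(r+1)p(r+1,\lambda)=\lambda p(r,\lambda)$; for loops, both sides of this equation are doubled. Conversely, adding edges one at a time, (3) determines $q$ up to a constant factor.

### Step 1. The switching identity

*Let $G$ be edge stationary, and let $i,j,a,b$ be vertices, not necessarily distinct. Then for every function $f\ge0$,*
$$\mathbb E\big[G_{ij}\,(G-ij)_{ab}\;f(G-ij-ab)\big]=\mathbb E\big[G_{ia}\,(G-ia)_{jb}\;f(G-ia-jb)\big].\tag{S}$$
A term that deletes a missing edge has coefficient $0$ and is read as $0$.

To prove (S), condition on the degrees. Consider quadruples $(s_1,s_2,s_3,s_4)$ of distinct stubs at $i,j,a,b$ respectively. The coefficient on the left counts the quadruples for which the matching contains $s_1s_2$ and $s_3s_4$. This is correct for loops too, since the diagonal counts each loop twice. The coefficient on the right counts the quadruples for which the matching contains $s_1s_3$ and $s_2s_4$.

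For a fixed quadruple, replacing $s_1s_2,\,s_3s_4$ by $s_1s_3,\,s_2s_4$ is a bijection between these two sets of matchings. It leaves all other edges, and so the argument of $f$, unchanged. Summing over quadruples gives (S).

### Step 2. The identity passes to the limit

*The $W$-random multigraph $X$ satisfies (S) for every measurable $f\ge0$ on $\mathcal A_\infty$.*

Relabel $G_n$ by an independent uniformly random permutation. This makes it exchangeable, and it preserves edge stationarity and all the densities $t(A,G_n)$. By (2) and bounded convergence,
$$\mathbb P(G_n^{[\ell]}=B)\to\mathbb P(X^{[\ell]}=B)\qquad\text{for all }\ell\text{ and }B\in\mathcal A_\ell .$$

Let $f$ be the indicator of a cylinder $\{B:B^{[\ell]}=A\}$ with $\ell\ge\max(i,j,a,b)$. Then (S) reads
$$c\;\mathbb P(G^{[\ell]}=A+ij+ab)=c'\;\mathbb P(G^{[\ell]}=A+ia+jb),$$
where the integers $c,c'$ depend only on $A,i,j,a,b$. This equation holds for every $G_n$ with $n\ge\ell$, so it holds for $X$.

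For $G=X$, each side of (S) is the integral of $f$ against a measure on $\mathcal A_\infty$. We have shown that these two measures are finite and equal on the cylinders above. Together with the empty set, these cylinders form a countable $\pi$-system that covers $\mathcal A_\infty$ and generates its product $\sigma$-field. Hence the two measures are equal.

### Step 3. In the limit, the identity is the Poisson recursion

Suppose that $\rho>0$, and fix $k$. For $B\in\mathcal A_\infty$, define
$$\Delta_i(B)=\limsup_{n\to\infty}\frac1n\sum_{l\le n}B_{il},\qquad \Delta(B)=\big(\Delta_1(B),\dots,\Delta_k(B)\big).$$
The key point is that *deleting two edges does not change $\Delta(B)$.*

Write $\Delta=\Delta(X)$. Given $U_i$, the variables $X_{il}$, $l\ne i$, are i.i.d. with mean $D(U_i)$, which is almost surely finite. By the strong law of large numbers, $\Delta_i=D(U_i)$ almost surely.

Fix $A\in\mathcal A_k$, vertices $i,j\in[k]$ (possibly equal), and a Borel set $C\subseteq[0,\infty)^k$. Apply (S) to $X$ with
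$$a=k+1,\qquad b=k+2,\qquad f(B)=\mathbf 1\{B^{[k]}=A,\ \Delta(B)\in C\}.$$
Of the four edges $ij,ab,ia,jb$, only $ij$ lies inside $[k]$. So we obtain
$$(A+ij)_{ij}\;\mathbb E\big[X_{ab};\ X^{[k]}=A+ij,\ \Delta\in C\big]=\mathbb E\big[X_{ia}X_{jb};\ X^{[k]}=A,\ \Delta\in C\big].$$

Condition on $U_1,\dots,U_k$ and $X^{[k]}$, which almost surely determine both events. The variables $U_a$ and $U_b$ remain independent and uniform. So $X_{ab}$ has conditional mean $\rho$, while $X_{ia}$ and $X_{jb}$ are conditionally independent with means $\Delta_i$ and $\Delta_j$. Therefore
$$\rho\,(A+ij)_{ij}\;\mathbb P\big(X^{[k]}=A+ij,\ \Delta\in C\big)=\mathbb E\big[\Delta_i\Delta_j;\ X^{[k]}=A,\ \Delta\in C\big].$$

The set $C$ is arbitrary, and there are only countably many triples $(A,i,j)$. Hence the conditional law $q(A)=\mathbb P(X^{[k]}=A\mid\Delta)$ almost surely satisfies (3) with $z=\Delta/\sqrt\rho$. Thus $q=\Pi_{\Delta/\sqrt\rho}$.

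The $\Delta_i$ are i.i.d. with distribution function $F_W$, and so are the $F_W^{-1}(U_i)$. Taking expectations gives
$$t(A,W)=\mathbb E\,\Pi_{\Delta/\sqrt\rho}(A)=t(A,W_\alpha),$$
as required.

Finally, suppose that $\rho=0$, so that $X_{12}=0$ almost surely. Then (S) with $(i,j,a,b)=(1,1,2,2)$ and $f=1$ gives
$$\mathbb E[X_{11}X_{22}]=\mathbb E[X_{12}(X_{12}-1)]=0.$$
Since $X_{11}$ and $X_{22}$ are i.i.d., both vanish almost surely. So $X$ has no edges and $W\cong W_0$. $\qquad\blacksquare$

## 3. Proof of Theorem 2

We use the standard second moment argument, which goes back to [11].

**Lemma 3.** *Let $G_n\in\mathcal A_n$ be exchangeable. If $\mathbb P(G_n^{[k]}=A)\to t(A,W)$ for all $k$ and all $A\in\mathcal A_k$, then $G_n\xrightarrow{p}W$.*

*Proof.* Fix $A\in\mathcal A_k$. By (2), $\mathbb E\,t(A,G_n)\to t(A,W)$.

Let $\mathcal E\subseteq\mathcal A_{2k}$ be the set of matrices whose two diagonal $k\times k$ blocks both equal $A$. Then $t(A,G_n)^2$ is the proportion of maps $[2k]\to[n]$ that induce an element of $\mathcal E$. As in (2),
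$$\mathbb E\,t(A,G_n)^2=\mathbb P(G_n^{[2k]}\in\mathcal E)+o(1).$$
By the hypothesis and Scheffé's lemma, this tends to $\mathbb P(X^{[2k]}\in\mathcal E)$, where $X$ is $W$-random. That probability equals $t(A,W)^2$, because the two blocks of $X^{[2k]}$ are independent. Chebyshev's inequality finishes the proof. $\blacksquare$

*Proof of Theorem 2.* Let $Z_1,Z_2,\dots$ be i.i.d. with distribution function $F$, so that $\mathbb EZ_1=\rho$. Put $S_n=Z_1+\dots+Z_n$ and $\theta_i=Z_i/S_n$ for $i\le n$. Given the $Z_i$, draw $v_1,\dots,v_{2m}\in[n]$ independently with law $\theta$. Form the multigraph with edges $v_1v_2,\ v_3v_4,\ \dots,\ v_{2m-1}v_{2m}$.

A given $B$ with $m$ edges arises from exactly $N(B)$ sequences, obtained by ordering its edges and orienting those that are not loops. By the standard property of Gamma variables, $\theta$ is independent of $S_n$. So each of these sequences has probability
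$$\mathbb E\prod_i\theta_i^{d_i(B)}=\frac{\prod_i\mathbb E Z_i^{d_i(B)}}{\mathbb E S_n^{2m}}=\frac{\prod_i\kappa^{\overline{d_i(B)}}}{(n\kappa)^{\overline{2m}}}.$$
The multigraph therefore has the law (1), and we take it as $G_n$. It is exchangeable.

Fix $k$ and condition on all the $Z_i$. The numbers of edges $ij$ with $i\le j\le k$ are cell counts of a multinomial distribution with $m$ trials. The cell probabilities are $2\theta_i\theta_j$ for $i<j$ and $\theta_i^2$ for $i=j$. Since $S_n/n\to\rho$ almost surely,
$$2m\,\theta_i\theta_j=\frac{2m}{n^2}\cdot\frac{Z_iZ_j}{(S_n/n)^2}\longrightarrow\frac{Z_iZ_j}{\rho}\qquad\text{almost surely.}$$

The Poisson limit theorem for the multinomial distribution [6, Chapter VI] states the following. If the number of trials tends to infinity and the means of finitely many cell counts have finite limits, then these counts converge in law to independent Poisson variables with the limiting means. Hence
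$$\mathbb P\big(G_n^{[k]}=A\mid Z_1,Z_2,\dots\big)\to\Pi_{(Z_1,\dots,Z_k)/\sqrt\rho}(A)\qquad\text{almost surely.}$$
By bounded convergence, $\mathbb P(G_n^{[k]}=A)\to t(A,W_\alpha)$. Now apply Lemma 3. $\blacksquare$

## 4. Theorem 1 applies when (UI) fails

This section is not used in the proofs above. To verify an example, we need the Poisson limit for prescribed degrees, which corresponds to part 3 of the proof in [12]. It also follows quickly from (S).

**Proposition 4.** *Let $G=G_n$ be a configuration model with deterministic degrees $d_i=d_i(n)$ and $m=m(n)\to\infty$ edges. Fix $k$, and suppose that $d_i/\sqrt{2m}\to z_i<\infty$ for each $i\le k$. Then the law $q_n$ of $G^{[k]}$ converges to $\Pi_z$.*

*Proof.* Fix $A\in\mathcal A_k$ and $i,j\le k$. Take $f(B)=\mathbf 1\{B^{[k]}=A\}$ in (S), and sum over all $a,b>k$. On the left, we use
$$2m-2(d_1+\dots+d_k)\le\sum_{a,b>k}G_{ab}\le 2m.$$
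On the right, on the event $G^{[k]}=A$,
$$\sum_{a,b>k}G_{ia}(G-ia)_{jb}=\big(d_i-d_i(A)\big)\big(d_j-d_j(A)-\mathbf 1\{i=j\}\big).$$
Dividing by $2m$ gives
$$(A+ij)_{ij}\,q_n(A+ij)=z_iz_j\,q_n(A)+o(1).$$
The laws $q_n$ are tight, because $\mathbb E\,G_{ij}\le d_id_j/(2m-1)$ is bounded. Every subsequential limit is therefore a probability distribution satisfying (3), and so equals $\Pi_z$. $\blacksquare$

**Example.** Let $G_n$ be the configuration model with
$$d_1=\dots=d_{n-1}=2n,\qquad d_n=2n^2.$$
Then $2m=4n^2-2n$, so $d_i/\sqrt{2m}\to1$ for $i<n$. After a uniformly random relabelling, the first $k$ labels avoid the vertex of large degree with probability tending to $1$. Proposition 4 and Lemma 3 give $G_n\xrightarrow{p}W_\alpha$ with $\alpha\equiv1$. This limit has $D\equiv1$ and $\rho=1$, so the hypotheses of Theorem 1 hold.

However, (UI) fails, because
$$\frac1n\,\mathbb E\,(G_n)_{nn}=\frac{d_n(d_n-1)}{n(2m-1)}\to\infty.$$
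Moreover, $d_i/n=2$ for $i<n$, and $2m/n^2\to4$. So neither the rescaled degrees nor the edge density converge to those of the limit. The conclusions of parts 1 and 2 of the original proof are false for this sequence, while Theorem 1 still applies.
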